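\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\KG}{\mathrm{KG}}
\newcommand{\ecd}{\mathrm{ecd}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\Fp}{\mathbb F_p}

\begin{document}

\title{The chromatic number of Kneser hypergraphs of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a matroid of rank $k\ge1$ on a set $E$, with rank function $\rho$. The hypergraph $\KG^r(M)$ has the bases of $M$ as vertices and the sets of $r$ pairwise disjoint bases as edges. For every prime power $r$, including the graph case $r=2$, we prove that
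$$\chi(\KG^r(M))=\max\left\{1,\ \min_{\rho(A)<k}\left\lceil\frac{|E\setminus A|-r(k-1-\rho(A))}{r-1}\right\rceil\right\}.$$
For these $r$, the formula contains both the theorem of Lov\'asz and Alon--Frankl--Lov\'asz and the base packing theorem of Edmonds. It comes from a new lower bound for arbitrary Kneser hypergraphs in terms of the syzygies of a monomial ideal. The same bound shows that the chromatic number of a Kneser graph differs from the covering number of its defining family by at most a Leray number. For all $r$, we extend a theorem of Azarpendar and Jafari from partitions with parts of size at most $r$ to matroids covered by $r$ independent sets. As applications, we find the chromatic number of the spanning tree Kneser graph of every connected graph and the Borsuk number of every matroid.
\end{abstract}

\section{Introduction}

Fix a set $E$ of size $n$, an integer $r\ge2$ and a family $\cF$ of non-empty subsets of $E$. The Kneser hypergraph $\KG^r(\cF)$ has vertex set $\cF$, and any $r$ pairwise disjoint members form an edge. Its chromatic number is the least number of colors needed to avoid a monochromatic edge. For the family of all $k$-subsets, with $n\ge rk$, Lov\'asz \cite{Lo} (for $r=2$) and Alon, Frankl and Lov\'asz \cite{AFL} showed that this number is
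\begin{equation}\label{afl}
\left\lceil\frac{n-r(k-1)}{r-1}\right\rceil .
\end{equation}

Call a set \emph{$\cF$-free} if it contains no member of $\cF$. The equitable colorability defect $\ecd^r(\cF)$ of Abyazi Sani and Alishahi \cite{AA} is the least number of elements whose removal leaves a set that splits into $r$ $\cF$-free parts with sizes differing by at most one. It refines the defect of K\v r\'\i\v z \cite{Kr}. Following work of Alishahi and Hajiabolhassan \cite{AH1}, of Aslam, Chen, Coldren, Frick and Setiabrata \cite{ACCFS}, and their own paper \cite{AJ1}, Azarpendar and Jafari \cite{AJ2} proved the following.

\begin{theorem}[\cite{AJ2}]\label{old}
Let $\cP$ be a partition of $E$ into parts of size at most $r$, and let $\cF_{\cP}$ consist of the members of $\cF$ that meet each part at most once. Then
$$\chi(\KG^r(\cF_{\cP}))\ge\left\lceil\frac{\ecd^r(\cF)}{r-1}\right\rceil .$$
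\end{theorem}

The sets that meet each part at most once are the independent sets of a partition matroid. This suggests asking for the chromatic number of $\KG^r(M)$, the Kneser hypergraph of the bases of an arbitrary matroid $M$. Besides the uniform matroids, the answer was known for truncated partition matroids when $r=2$ or the parts are small \cite{AH1,AJ1}, and for $r=2$ and the graphic matroids of large graphs of very high minimum degree \cite{AH2}. L\'opez-Campos, Meunier and Ram\'\i rez Alfons\'\i n \cite{LMR} recently studied the case $r=2$ in connection with Borsuk's problem, and computed the answer for some further classes of matroids.

\begin{definition}
For a matroid $M$ on $E$ with rank function $\rho$ and rank $k\ge1$, let
$$\delta_r(M)=\min\{\,|E\setminus A|-r(k-1-\rho(A))\ :\ A\subseteq E,\ \rho(A)<k\,\}.$$
\end{definition}

Our main result answers the question for every matroid when $r$ is a prime power.

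\begin{theorem}\label{main}
If $M$ is a matroid of positive rank and $r$ is a prime power, then
$$\chi(\KG^r(M))=\max\left\{1,\left\lceil\frac{\delta_r(M)}{r-1}\right\rceil\right\}.$$
More generally, let $r=r_1\ge r_2\ge\dots\ge r_t\ge1$. The bases of $M$ can be colored with $1,\dots,t$ so that no color $j$ appears on $r_j$ pairwise disjoint bases if and only if $\sum_{j=1}^t(r_j-1)\ge\delta_r(M)$.
\end{theorem}

\begin{remark}
For a uniform matroid the minimum is attained at $A=\emptyset$, and we recover \eqref{afl}. For $t=1$, the theorem says that $M$ has $r$ disjoint bases exactly when $|E\setminus A|\ge r(k-\rho(A))$ for all $A$. This is the base packing theorem of Edmonds \cite{Ed}, whose graphic case is due to Tutte and Nash-Williams.
\end{remark}

The colorability defects are too small to prove Theorem \ref{main}; see Remark \ref{weak}. We use a different lower bound, which applies to every non-empty family $\cF$. A \emph{cover} of $\cF$ is a set that meets all its members. Let $\tau(\cF)$ be the least size of a cover, and let $\nu(\cF)$ be the largest number of pairwise disjoint members.

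Fix a prime $p$, put $S=\Fp[z_e:e\in E]$, and write $z^U=\prod_{e\in U}z_e$. The \emph{cover ideal} $J(\cF)\subseteq S$ is generated by the monomials $z^U$ with $U$ a cover. Its minimal $\mathbb Z^E$-graded free resolution has terms
$$P_i=\bigoplus_{U\subseteq E}S(-U)^{\beta_{i,U}},$$
where a set is identified with its indicator vector; see \cite{MS}. In particular, $\beta_{0,U}\neq0$ exactly when $U$ is a minimal cover.

\begin{definition}
For a power $q$ of $p$, the \emph{syzygy defect} of $\cF$ is
$$\sd^q(\cF)=\min\{\,|U|-qi\ :\ \beta_{i,U}\ne0\,\}.$$
\end{definition}

\begin{theorem}\label{syz}
Let $q$ be a prime power, and let $\cF=\cF_1\cup\dots\cup\cF_t$ be non-empty, with $\nu(\cF_j)<q$ for all $j$. Then $\sum_j\nu(\cF_j)\ge\sd^q(\cF)$. In particular, for $2\le r\le q$,
$$\chi(\KG^r(\cF))\ge\left\lceil\frac{\sd^q(\cF)}{r-1}\right\rceil .$$
\end{theorem}

The $\cF$-free sets form a simplicial complex $\mathcal K$. Its \emph{Leray number} $L_p(\cF)$ is the least $d\ge0$ such that $\widetilde H_j(\mathrm{lk}_{\mathcal K}T;\Fp)=0$ for all $j\ge d$ and all faces $T$, including $T=\emptyset$. This number controls how far the obvious coloring of $\KG^r(\cF)$ can be from optimal.

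\begin{theorem}\label{leray}
If $\cF$ is non-empty and $r$ is a power of the prime $p$, then
$$\frac{\tau(\cF)}{r-1}-L_p(\cF)\ \le\ \chi(\KG^r(\cF))\ \le\ \left\lceil\frac{\tau(\cF)}{r-1}\right\rceil .$$
For arbitrary $r\ge2$, the same holds with $2L_2(\cF)$ in place of $L_p(\cF)$.
\end{theorem}

For the $k$-subsets we have $\tau=n-k+1$ and $L_p=k-1$, so the lower bound again rounds up to \eqref{afl}.

Our last general result holds for all $r$. Given a matroid $M$ on $E$, define $\ecd^r(\cF,M)$ in the same way as $\ecd^r(\cF)$, but require the $r$ parts to be independent in $M$.

\begin{theorem}\label{allr}
Let $r\ge2$, and let $M$ be a matroid whose ground set $E$ is a union of $r$ independent sets. Then
$$\chi(\KG^r(\cF))\ge\left\lceil\frac{\ecd^r(\cF,M)}{r-1}\right\rceil .$$
\end{theorem}

If $\cF_M$ is the family of independent members of $\cF$, then $\ecd^r(\cF_M,M)=\ecd^r(\cF,M)\ge\ecd^r(\cF)$. Hence Theorem \ref{allr}, applied to $\cF_M$, gives Theorem \ref{old} for a partition matroid. It also shows that, for $n\ge rk$, the independent $k$-sets of any such $M$ already need the full number \eqref{afl} of colors.

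\begin{remark}
We do not know whether Theorem \ref{main} holds for every matroid when $r$ is not a prime power. For such $r$ we prove the upper bound, and the lower bound $\delta_q(M)/(r-1)$ for every prime power $q\ge r$. Remark \ref{pool} explains why the usual passage from primes to all integers is not available.
\end{remark}

The topological step, Lemma \ref{acyclic}, is related to the colorful Helly theorem of Kalai and Meshulam \cite{KM}, to its treatment through free resolutions by Fl\o ystad \cite{Fl}, and to the higher connectivity versions of Wdowinski \cite{W}. We prove the multigraded form that we need directly. For matroid terminology and the matroid union theorem we refer to \cite{Ox}.

\section{Reduction of Theorems \ref{main}, \ref{leray} and \ref{allr}}

Here we derive Theorems \ref{main} and \ref{leray} from Theorem \ref{syz}, and reduce Theorem \ref{allr} to prime $r$. We begin with a standard property of minimal resolutions. Its second part is also contained in the description of the Betti numbers of matroids in \cite{JV}.

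\begin{lemma}\label{chain}
Suppose that $\beta_{i,U}\neq0$ for the ideal $J(\cF)$.
\begin{enumerate}
\item There is a chain $U_0\subsetneq U_1\subsetneq\dots\subsetneq U_i=U$ in which each set is a union of one or more minimal covers.
\item If $\cF$ is the family of bases of a matroid of rank $k\ge 1$, then $\rho(E\setminus U)\le k-1-i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The minimal resolution is a direct summand of the Taylor resolution, so every degree occurring in it is a union of one or more minimal covers. Let $i\ge1$. By minimality, a basis element of $P_i$ of degree $U$ has a non-zero image in $P_{i-1}$, and no coefficient of this image is a non-zero constant. So $P_{i-1}$ has a basis element whose degree is a proper subset of $U$. The first part follows by induction on $i$.

The minimal covers of the bases of a matroid are the complements of its hyperplanes. Hence the sets $E\setminus U_j$ form a strictly decreasing chain of $i+1$ flats, each of rank less than $k$. This gives the second part.
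\end{proof}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{syz}]
It is enough to prove the second statement. Let $\cF$ be the family of bases and let $q$ be a prime power. If $\beta_{i,U}\neq0$, Lemma \ref{chain} gives
$$|U|-qi\ge|U|-q(k-1-\rho(E\setminus U))\ge\delta_q(M).$$
Therefore
\begin{equation}\label{sdM}
\sd^q(\cF)\ge\delta_q(M).
\end{equation}
In a coloring of the stated kind, the class $\cF_j$ of color $j$ has $\nu(\cF_j)\le r_j-1<r$. Theorem \ref{syz} with $q=r$ now yields $\sum_j(r_j-1)\ge\delta_r(M)$.

The converse holds for every $r$. Suppose that $\sum_j(r_j-1)\ge\delta_r(M)$. Let $A$ attain the minimum in $\delta_r(M)$, and put $c=k-\rho(A)\ge1$. Then
$$|E\setminus A|\le(rc-1)+\sum_{j\ge2}(r_j-1).$$
Split $E\setminus A$ into sets $Y_1,\dots,Y_t$ with $|Y_1|\le rc-1$ and $|Y_j|\le r_j-1$ for $j\ge2$. Give a basis the least color $j\ge2$ for which it meets $Y_j$, and color $1$ if there is no such $j$. For $j\ge2$, there are no $r_j$ disjoint bases of color $j$. A basis has at least $c$ elements outside $A$, so a basis of color $1$ has at least $c$ elements in $Y_1$. Hence no $r$ bases of color $1$ are pairwise disjoint.
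\end{proof}

\begin{proof}[Proof of Theorem \ref{leray} from Theorem \ref{syz}]
For the upper bound, split a smallest cover into groups of size at most $r-1$, and color each member by a group that it meets.

Let $q$ be a power of $p$. The ideal $J(\cF)$ is the Alexander dual of the Stanley--Reisner ideal of $\mathcal K$. The dual form of Hochster's formula \cite[Corollary 1.40]{MS} gives
$$\beta_{i,U}=\dim\widetilde H_{i-1}(\mathrm{lk}_{\mathcal K}(E\setminus U);\Fp).$$
Thus $\beta_{i,U}\ne0$ implies $i\le L_p(\cF)$. By Lemma \ref{chain} it also implies $|U|\ge\tau(\cF)+i$. Consequently
$$\sd^q(\cF)\ge\tau(\cF)-(q-1)L_p(\cF).$$
Apply Theorem \ref{syz} with $q=r$ for the first claim. For the second, take a power $q$ of $2$ with $r\le q\le2r-2$.
\end{proof}

Define a \emph{free $r$-tuple} to be an $r$-tuple of pairwise disjoint, independent, $\cF$-free sets whose sizes differ by at most one. Its \emph{size} is the size of its union. Theorem \ref{allr} states that a proper coloring of $\KG^r(\cF)$ with $t$ colors forces a free $r$-tuple of size at least $n-t(r-1)$. By deleting elements from largest sets, we then get free $r$-tuples of all smaller sizes. The next lemma adapts the reduction used in \cite{AFL,Kr,AA,AJ2}, with matroid union in place of the refinement of partitions.

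\begin{lemma}\label{product}
If Theorem \ref{allr} holds for $r=r_1$ and for $r=r_2$, then it holds for $r=r_1r_2$.
\end{lemma}

\begin{proof}
Let $E$ be a union of $r_1r_2$ independent sets of $M$, and take a proper coloring of $\KG^{r_1r_2}(\cF)$ with $t$ colors. By the matroid union theorem, the unions of $r_1$ independent sets of $M$ are the independent sets of a matroid $M'$. The set $E$ is a union of $r_2$ independent sets of $M'$.

Let $\cF'$ consist of the unions of $r_1$ pairwise disjoint members of $\cF$ with a common color, and give each union one such color. This is a proper coloring of $\KG^{r_2}(\cF')$. So $\cF'$ and $M'$ have a free $r_2$-tuple $(B_1,\dots,B_{r_2})$ of size at least $n-t(r_2-1)$.

Each $B_i$ is a union of $r_1$ independent sets of $M$. Since $B_i$ is $\cF'$-free, the given coloring is proper for the $r_1$-uniform Kneser hypergraph of the members of $\cF$ inside $B_i$. Hence $B_i$ contains a free $r_1$-tuple, for $\cF$ and $M$, of size exactly
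$$m_i=\max\{0,|B_i|-t(r_1-1)\}.$$
There is an integer $\mu$ with all $m_i\in\{\mu,\mu+1\}$. Each of the resulting $r_1r_2$ sets therefore has size $\lfloor\mu/r_1\rfloor$ or $\lfloor\mu/r_1\rfloor+1$. Together they form a free $r_1r_2$-tuple of size at least
$$n-t(r_2-1)-r_2t(r_1-1)=n-t(r_1r_2-1).\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{syz} and Theorem \ref{allr}}

Let $q$ be a power of the prime $p$, and let $\Gamma$ be the elementary abelian group of order $q$. Cohomology is taken with coefficients in $\Fp$, and $\widetilde H^{-1}(X)=0$ means that $X$ is non-empty. We use the following theorem of Volovikov \cite{V}.

\begin{lemma}[\cite{V}]\label{vol}
Let $\Gamma$ act on a compact polyhedron $X$ with $\widetilde H^j(X)=0$ for all $j\le N$. If $\Gamma$ acts on the sphere $S^N$ with no point fixed by the whole group, then there is no equivariant continuous map $X\to S^N$.
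\end{lemma}

Put $V=E\times\Gamma$, and let $\pi:V\to E$ be the projection. The \emph{slices} of a set $I\subseteq V$ are the sets $I_g=\{e:(e,g)\in I\}$ for $g\in\Gamma$. Let $\Delta$ be the simplex with vertex set $\Gamma$, and let
$$\Pi=\Delta^E=\Big\{y\in\mathbb R_{\ge0}^V\ :\ \sum_{g\in\Gamma}y_{e,g}=1\ \text{ for all }e\in E\Big\}.$$
The group $\Gamma$ acts on $V$ and $\Pi$ by translating the second index. The cells of $\Pi$ are the products $\sigma=\prod_e\sigma_e$ of non-empty faces $\sigma_e$ of $\Delta$. For such a cell, let
$$x(\sigma)=\{(e,g)\in V\ :\ \sigma_e=\{g\}\}.$$
The map $\pi$ is injective on $x(\sigma)$, and $x(\sigma')\supseteq x(\sigma)$ whenever $\sigma'$ is a face of $\sigma$.

Let $\cH$ be a non-empty family of non-empty subsets of $V$. The cells $\sigma$ for which $x(\sigma)$ contains a member of $\cH$ form a subcomplex $X(\cH)$ of $\Pi$. Let $R=\Fp[z_v:v\in V]$. For an integer $\delta$, we call $\cH$ \emph{$\delta$-wide} if $J(\cH)\subseteq R$ has a finite $\mathbb Z^V$-graded free resolution $P_\bullet$ in which each $P_i$ is a direct sum of modules $R(-U)$ with
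$$U\subseteq V\qquad\text{and}\qquad|\pi(U)|\ge\delta+i .$$

\begin{lemma}\label{acyclic}
If $\cH$ is $\delta$-wide, then $\widetilde H^j(X(\cH))=0$ for all $j\le\delta-2$.
\end{lemma}

\begin{proof}
Write $X=X(\cH)$ and orient the cells of $\Pi$. For a $\mathbb Z^V$-graded $R$-module $T$ and a set $W\subseteq V$, let $T_W$ be the component of $T$ in degree $W$. Define a cochain complex $C(T)$ by
$$C^j(T)=\bigoplus_{\dim\sigma=j}T_{V\setminus x(\sigma)}.$$
If $\sigma'$ is a facet of $\sigma$, the component $T_{V\setminus x(\sigma')}\to T_{V\setminus x(\sigma)}$ of the differential is multiplication by $[\sigma:\sigma']\,z^{x(\sigma')\setminus x(\sigma)}$, where $[\sigma:\sigma']$ is the incidence sign. All other components are zero. The product of the monomials along a chain of cells depends only on its two ends, so the differential squares to zero. The functor $T\mapsto C(T)$ is exact. We compute it in two cases.

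\medskip\noindent
\textbf{Case 1: $T=J(\cH)$.} The space $T_W$ is spanned by $z^W$ if $W$ is a cover of $\cH$, and is zero otherwise. The set $V\setminus x(\sigma)$ is a cover exactly when $\sigma$ is not a cell of $X$. Thus $C(T)$ is the relative cellular cochain complex $C^*(\Pi,X)$.

\medskip\noindent
\textbf{Case 2: $T=R(-U)$ with $U\subseteq V$.} The space $T_{V\setminus x(\sigma)}$ is one-dimensional if $x(\sigma)\cap U=\emptyset$, and is zero otherwise. Regard $U^e=\{g:(e,g)\in U\}$ as a set of vertices of $\Delta$. The condition on $\sigma$ says that, for each $e$, the face $\sigma_e$ is not one of the vertices in $U^e$. Hence
$$C(T)\cong\bigotimes_{e\in E}C^*(\Delta,U^e).$$
The cohomology of $(\Delta,U^e)$ is concentrated in degree $0$ if $U^e=\emptyset$, and in degree $1$ otherwise. By the K\"unneth formula, $H^j(C(T))=0$ unless $j=|\pi(U)|$.

\medskip
Take a resolution $P_\bullet$ showing that $\cH$ is $\delta$-wide. By Case 2, $H^j(C(P_i))=0$ for $j<\delta+i$. Break the resolution into short exact sequences
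$$0\to Z_{i+1}\to P_i\to Z_i\to0,$$
where $Z_0=J(\cH)$ and $Z_i=0$ for large $i$. They give exact sequences
$$H^j(C(P_i))\to H^j(C(Z_i))\to H^{j+1}(C(Z_{i+1})).$$
Descending induction on $i$ shows that $H^j(C(Z_i))=0$ for $j<\delta+i$. For $i=0$, Case 1 turns this into $H^j(\Pi,X)=0$ for $j<\delta$. Since $\Pi$ is contractible, $H^j(\Pi,X)\cong\widetilde H^{j-1}(X)$, and the lemma follows.
\end{proof}

The next step is the usual passage from a coloring to an equivariant map.

\begin{lemma}\label{map}
Let $\cF=\cF_1\cup\dots\cup\cF_t$ with $\nu(\cF_j)<q$ for all $j$. Let $\cH$ be $\Gamma$-invariant and $\delta$-wide. Suppose that every member of $\cH$ on which $\pi$ is injective has a slice that contains a member of $\cF$. Then $t(q-1)\ge\delta$.
\end{lemma}

\begin{proof}
The complex $X=X(\cH)$ is $\Gamma$-invariant. If $t=0$, then $X$ is empty, and $\delta\le0$ by Lemma \ref{acyclic}. Let $t\ge1$. For $y\in X$, define a matrix $\phi(y)$, with rows indexed by $1\le j\le t$ and columns indexed by $g\in\Gamma$, by
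$$\phi_{j,g}(y)=\max\Big(\{0\}\cup\Big\{\min_{e\in F}y_{e,g}-\tfrac12\ :\ F\in\cF_j\Big\}\Big).$$
The map $\phi$ is continuous and equivariant.

The sets $\{e:y_{e,g}>1/2\}$, for $g\in\Gamma$, are pairwise disjoint. They cannot all contain a member of $\cF_j$, so each row of $\phi(y)$ has a zero entry. On the other hand, $y$ lies in a cell $\sigma$ such that $x(\sigma)$ contains a member of $\cH$, and $\pi$ is injective on this member. So there are $F\in\cF$ and $g\in\Gamma$ with $y_{e,g}=1$ for all $e\in F$. Hence $\phi(y)$ has a positive entry, and the row containing it is not constant.

Subtract from each row its average, and normalize the resulting non-zero matrix. This gives an equivariant map from $X$ to the unit sphere in the space of matrices with zero row sums. That sphere has dimension $t(q-1)-1$ and has no point fixed by $\Gamma$. Lemmas \ref{vol} and \ref{acyclic} give $t(q-1)-1>\delta-2$.
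\end{proof}

\begin{proof}[Proof of Theorem \ref{syz}]
Let $\cH=\{F\times\{g\}:F\in\cF,\ g\in\Gamma\}$. A subset of $V$ covers $\cH$ exactly when each of its slices covers $\cF$. So $J(\cH)$ is the tensor product over $\Fp$ of $q$ copies of $J(\cF)$ in disjoint sets of variables. It is resolved by the tensor product of their minimal resolutions.

A summand $R(-U)$ in homological degree $i$ of this resolution comes from integers $i_g$ with $\sum_gi_g=i$ and $\beta_{i_g,U_g}\ne0$, where the $U_g$ are the slices of $U$. Choose $h\in\Gamma$ with $i_h$ largest. Then
$$|\pi(U)|-i\ge|U_h|-q\,i_h\ge\sd^q(\cF).$$
Thus $\cH$ is $\sd^q(\cF)$-wide, and Lemma \ref{map} gives
\begin{equation}\label{diag}
t(q-1)\ge\sd^q(\cF).
\end{equation}

To get the sharper statement we add points, as in \cite{AFL}. For each $j$, add $q-1-\nu(\cF_j)$ new points to $E$, and put their singletons into $\cF_j$. Let $Y$ be the set of all new points and $\cF^+$ the enlarged family. Each class still has fewer than $q$ pairwise disjoint members. The ideal $J(\cF^+)$ is generated by $z^YJ(\cF)$, so $\sd^q(\cF^+)=\sd^q(\cF)+|Y|$. Applying \eqref{diag} to $\cF^+$, we obtain
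$$\sum_j\nu(\cF_j)=t(q-1)-|Y|\ge\sd^q(\cF).$$
Finally, the classes of a proper coloring of $\KG^r(\cF)$ have $\nu(\cF_j)\le r-1$, which gives the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allr}]
By Lemma \ref{product} we may assume that $r=p$ is prime, and we take $q=p$. Fix a proper coloring of $\KG^p(\cF)$ with $t$ colors, and put $m=n-t(p-1)$. We may assume that $m\ge1$. Suppose that there is no free $p$-tuple of size $m$. Write $m=pa+b$ with $0\le b<p$.

Call $I\subseteq V$ independent if its slices are independent in $M$, they all have size at most $a+1$, and at most $b$ of them have size $a+1$. We check that this defines a matroid $N$, which is an instance of a Higgs lift.

Let $I,I'$ be independent with $|I|<|I'|$, and let $Z=\{g:|I_g|<|I'_g|\}$, a non-empty set. For $g\in Z$, we can enlarge $I_g$ in $M$ by an element of $I'_g$. This keeps $I$ independent unless $|I_g|=a$ and $I$ already has $b$ slices of size $a+1$. Suppose that this obstruction occurs for all $g\in Z$. Then $|I'_g|=|I_g|+1=a+1$ for $g\in Z$, so $I'$ has at most $b-|Z|$ slices of size $a+1$ outside $Z$. Therefore $|I_g|>|I'_g|$ for at least $|Z|$ values of $g$. This gives $|I|\ge|I'|$, a contradiction.

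Since $E$ is a union of $p$ independent sets, $|A|\le p\,\rho(A)$ for all $A\subseteq E$. In particular $\rho(E)\ge\lceil m/p\rceil$. So $N$ has rank $m$, and each basis of $N$ has $b$ slices of size $a+1$ and $p-b$ slices of size $a$. Let $\cH$ be the family of bases of $N$; it is $\Gamma$-invariant. If $\pi$ is injective on a basis, its slices are pairwise disjoint. They do not form a free $p$-tuple, so one of them contains a member of $\cF$.

Now let $R(-U)$ be a summand of the $i$-th term of the minimal resolution of $J(\cH)$. By Lemma \ref{chain}, the set $V\setminus U$ has rank at most $m-1-i$ in $N$. Put $A=E\setminus\pi(U)$, so that $A\times\Gamma\subseteq V\setminus U$. If $\rho(A)\ge a+1$, then $A\times\Gamma$ contains a basis of $N$, which is impossible. Hence $\rho(A)\le a$, and $A\times\Gamma$ has rank $p\,\rho(A)\ge|A|$ in $N$. It follows that $|A|\le m-1-i$, that is,
$$|\pi(U)|\ge n-m+1+i=t(p-1)+1+i.$$
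So $\cH$ is $(t(p-1)+1)$-wide, contrary to Lemma \ref{map}.
\end{proof}

\section{A generalization of two theorems of Alishahi and Hajiabolhassan}

Let $G$ be a connected multigraph with at least two vertices and with edge connectivity $\lambda$. Let $\mathcal T(G)$ be the family of edge sets of its spanning trees. Alishahi and Hajiabolhassan \cite{AH2} proved that $\chi(\KG^2(\mathcal T(G)))=\lambda$ for every sufficiently large simple graph whose minimum degree is at least a fixed fraction, greater than $5/6$, of its order. We can treat all $G$. For a partition $\cP$ of the vertex set, let $e(\cP)$ be the number of edges joining different parts.

\begin{theorem}\label{trees}
If $r$ is a prime power, then
$$\chi(\KG^r(\mathcal T(G)))=\max\left\{1,\ \min_{|\cP|\ge2}\left\lceil\frac{e(\cP)-r(|\cP|-2)}{r-1}\right\rceil\right\}.$$
If $r\ge2$ is arbitrary and $\lambda\ge2q$ for some prime power $q\ge r$, then the chromatic number is $\lceil\lambda/(r-1)\rceil$. In particular, $\chi(\KG^2(\mathcal T(G)))=\lambda$ for every $4$-edge-connected $G$.
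\end{theorem}

\begin{proof}
Let $M$ be the graphic matroid of $G$, of rank $k$. If a non-spanning edge set $A$ has the parts of $\cP$ as its components, then $k-1-\rho(A)=|\cP|-2$ and $|E\setminus A|\ge e(\cP)$. Conversely, for any $\cP$ with $|\cP|\ge2$, the set $A$ of edges inside the parts has $k-1-\rho(A)\ge|\cP|-2$ and $|E\setminus A|=e(\cP)$. Thus
$$\delta_r(M)=\min_{|\cP|\ge2}\big(e(\cP)-r(|\cP|-2)\big),$$
and the first statement follows from Theorem \ref{main}.

If $\lambda\ge2q$, then $e(\cP)\ge\lambda|\cP|/2\ge\lambda+q(|\cP|-2)$, so $\delta_q(M)\ge\lambda$. The lower bound follows from \eqref{sdM} and Theorem \ref{syz}. The upper bound follows from Theorem \ref{leray}, since $\tau(\mathcal T(G))=\lambda$.
\end{proof}

\begin{remark}\label{weak}
For $K_4$ we have $\lambda=3$ and $\chi=2$, so $4$-edge-connectivity cannot be weakened to $3$-edge-connectivity. For $K_m$ with $m\ge5$ we have $\chi=m-1$, whereas $\ecd^2(\mathcal T(K_m))\le1$. To see this, delete an edge $uv$, put the other edges at $u$ in one part and those at $v$ in the other, and share the remaining edges evenly.
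\end{remark}

Next, let $E=Q_1\cup\dots\cup Q_l$ be a partition, and take integers $1\le s_i\le|Q_i|$ and $1\le k\le\sum_is_i$. The \emph{multiple Kneser hypergraph} of \cite{AH1} is $\KG^r(\cF)$, where $\cF$ consists of the $k$-sets with at most $s_i$ elements in each $Q_i$. That paper gives an upper bound for its chromatic number, and proves that the bound is exact if $r=2$ or if $|Q_i|\le2s_i$ for all $i$. The following value agrees with their bound.

\begin{theorem}
Let $w$ be the maximum of $\sum_{i\in I}(|Q_i|-rs_i)$ over the sets $I\subseteq\{1,\dots,l\}$ with $\sum_{i\in I}s_i<k$. If $r$ is a prime power, the multiple Kneser hypergraph has chromatic number
$$\max\left\{1,\left\lceil\frac{n-r(k-1)-w}{r-1}\right\rceil\right\}.$$
\end{theorem}

\begin{proof}
The family $\cF$ is the set of bases of a matroid $M$ with $\rho(A)=\min\{k,\sum_i\min(|A\cap Q_i|,s_i)\}$. Let $\rho(A)<k$ and $I=\{i:|A\cap Q_i|\ge s_i\}$. Then $\sum_{i\in I}s_i<k$ and
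$$|A|-r\rho(A)\le\sum_{i\in I}(|Q_i|-rs_i).$$
For every $I$ with $\sum_{i\in I}s_i<k$, equality holds for $A=\bigcup_{i\in I}Q_i$. Hence $\delta_r(M)=n-r(k-1)-w$, and Theorem \ref{main} applies.
\end{proof}

\section{Examples}

Theorem \ref{syz} also gives exact values for families that are not the bases of a matroid. Let $G$ be a non-bipartite multigraph without loops, and let $\mathcal O(G)$ be the family of edge sets of its odd cycles. Then $\tau=\tau(\mathcal O(G))$ is the least number of edges whose deletion makes $G$ bipartite.

\begin{theorem}
If $q\ge r$ is a prime power and $G$ is $4q$-edge-connected, then
$$\chi(\KG^r(\mathcal O(G)))=\left\lceil\frac{\tau}{r-1}\right\rceil .$$
In particular, the Kneser graph of the odd cycles of an $8$-edge-connected graph has chromatic number $\tau$.
\end{theorem}

\begin{proof}
By Theorems \ref{syz} and \ref{leray}, it suffices to show that $|U|-qi\ge\tau$ whenever $\beta_{i,U}\ne0$. For $i=0$ this is clear, so let $i\ge1$.

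The complement of a minimal cover is a cut of $G$. So if $W$ is a union of minimal covers, then $E\setminus W$ is an intersection of cuts. Let $\kappa(W)$ be the number of components of the spanning bipartite subgraph with edge set $E\setminus W$. An edge joining opposite sides of one component lies in every cut that contains $E\setminus W$, and hence lies in $E\setminus W$. Thus every larger bipartite edge set contains an edge between different components. It follows that $\kappa$ strictly increases along the chain of Lemma \ref{chain}, and so $\kappa(U)\ge i+1\ge2$.

Let $\cP$ be the partition of the vertices into the components of $E\setminus U$. Then $e(\cP)\ge2q|\cP|>2qi$. Choose one of the two proper $2$-colorings of each component, uniformly and independently. The monochromatic edges of $G$ form a cover contained in $U$. Each edge between different components belongs to $U$, and is monochromatic with probability $1/2$. Taking expectations gives $\tau\le|U|-e(\cP)/2\le|U|-qi$.
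\end{proof}

Now let $M$ be a matroid with at least two bases, and let $P_M$ be the convex hull of the indicator vectors of its bases. Measure the distance between bases by $|B\triangle B'|$. The \emph{Borsuk number} $b(M)$ is the least number of parts in a partition of the set of bases into parts of smaller diameter. Following \cite{LMR}, we say that $M$ has the \emph{Borsuk property} if $b(M)\le\dim P_M+1$. The classes for which this property is proved there include the matroids of rank at most two, and those for which $M$ or its dual has two disjoint bases.

\begin{theorem}
Let $C\subseteq E$ minimize $|E\setminus C|+2\rho(C)$, and let $N=M|C\oplus(M/C)^*$. Then
$$b(M)=\delta_2(N)\le\dim P_M+1.$$
In particular, every matroid with at least two bases has the Borsuk property.
\end{theorem}

\begin{proof}
The number $b(M)$ is the chromatic number of the graph that joins two bases when their union is as large as possible. By the matroid union theorem, this largest size is $|E\setminus C|+2\rho(C)$. So $B$ and $B'$ are adjacent exactly when $B\cap C$ and $B'\cap C$ are disjoint bases of $M|C$ and $B\cup B'\supseteq E\setminus C$.

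The bases with $|B\cap C|<\rho(C)$ are therefore isolated. The others are the bases of $M|C\oplus M/C$. The map $B\mapsto B\triangle(E\setminus C)$ sends them bijectively to the bases of $N$, and turns adjacency into disjointness. The graph has an edge, so $N$ has positive rank and $b(M)=\chi(\KG^2(N))\ge2$. Theorem \ref{main} gives $b(M)=\delta_2(N)$.

For the inequality, let $H$ be a hyperplane of $N$ and let $I$ be a basis of $H$. Then $\delta_2(N)\le|E\setminus H|$. The sets $I\cup\{e\}$ with $e\notin H$ are bases of $N$ with affinely independent indicator vectors. Our bijection is induced by an affine automorphism of $\mathbb R^E$, so $|E\setminus H|\le\dim P_M+1$.
\end{proof}

\begin{remark}\label{pool}
The reduction in Lemma \ref{product} works by finding disjoint subsets of $E$ that each carry a Kneser hypergraph of large chromatic number. For the bases of a general matroid, such subsets need not exist.

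Take a set $Y$ of size $2d$. For each $d$-subset $D$ of $Y$, let $K_D$ consist of $D$ and $r$ new elements, used for this $D$ only. Let $M$ be the transversal matroid of the sets $K_D$. Any $j\ge1$ of these sets have a union of size at least $rj+d$. If $A$ has corank $c\ge1$, then by the deficiency form of Hall's theorem, some $j\ge c$ of the sets have a union that meets $A$ in $j-c$ elements. Thus $|E\setminus A|\ge rj+d-(j-c)\ge rc+d$, and $\delta_r(M)\ge d+r$.

However, of any two disjoint subsets of $E$, one misses some $D$, and so meets $K_D$ in at most $r$ elements. Every basis meets $K_D$. Hence the bases inside this subset split into at most $r$ intersecting families, however large $d$ is.
\end{remark}

It remains open whether Theorem \ref{main} holds for all $r$. The first undecided case is $r=6$.

\end{document}
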